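# The δ-filtration on the spectral sequences from Khovanov homology

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lobb and Zentner proved that, for three-strand pretzel knots, the higher differentials in the Kronheimer–Mrowka and Ozsváth–Szabó spectral sequences strictly lower the δ-grading. They conjectured the same for the Kronheimer–Mrowka sequence of every knot. We show that for every link each of these spectral sequences is induced by a single differential on reduced Khovanov homology that strictly lowers δ. The drop is always odd, provided in the instanton case that the characteristic is not 2. Under this proviso, for links of Khovanov width at most three every higher differential has bidegree (i, 2i−2). This proves Baldwin's conjecture for these links and determines the instanton differential of the (4,5) torus knot.

## 1. Introduction

Let L be an oriented link with a basepoint. Write Kh(L) for its reduced Khovanov homology over a field 𝔽, with homological grading h and quantum grading q. The unknot is in bidegree (0,0). Put δ = q/2 − h. The *width* of L is δ_max − δ_min + 1. We consider two settings, in which mL denotes the mirror of L.

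* **(KM)** 𝔽 is any field and I(L) = I^♮(mL; 𝔽) is reduced singular instanton homology. Each filtration φ = ah + bq, with integers a, b ≥ 0 not both zero, gives a spectral sequence from Kh(L) to I(L) [KM1, KM2].
* **(OS)** 𝔽 = ℤ/2 and I(L) is the hat Heegaard Floer homology of the branched double cover of mL. The filtration φ = h, for which (a,b) = (1,0), gives a spectral sequence from Kh(L) to I(L) [OS].

The *Khovanov page* is E_{a+1}, and the d_r with r ≥ a+1 are the *higher differentials*. From this page on, the spectral sequences are link invariants [KM2, Ba].

### Previous results

Lobb and Zentner [LZ, §4.2] proved that the higher differentials strictly lower δ for three-strand pretzel knots, in (KM) over ℚ and in (OS). They conjectured this in (KM) for all knots.

In (OS), Baldwin conjectured that every page is bigraded and that d_i has bidegree (i, 2i−2) [Ba, Conjecture 1.1]. Greene observed that this holds for almost alternating links [Ba, Lemma 9.1], which have width at most two.

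For general links in (KM), the known constraint on the bidegree (i,j) of a differential is the lower bound j − i + 1 ∈ 4ℤ_{≥0} [KM2]. Later work established functoriality properties [BHL, ISST]. I know of no earlier upper bound on j valid for all links, in either setting.

For T(4,5), Kronheimer and Mrowka showed that there is exactly one higher differential over ℚ. Lobb and Zentner reduced it to two candidates [LZ, §4.1], and both remain in Lobb's 2026 paper [Lo].

### New results

**Theorem A.** *In either setting, for every link L there is a differential ∂ on Kh(L) with the following properties.*

1. *For each φ as above, the spectral sequence of (Kh(L), ∂) has E_{a+1} = Kh(L), and is isomorphic to the Floer spectral sequence from that page on.*
2. *Every nonzero bihomogeneous component of ∂ strictly lowers δ. Equivalently, its bidegree (i,j) satisfies j ≤ 2i − 2.*
3. *In (OS), and in (KM) when char 𝔽 ≠ 2, every component lowers δ by an odd number. In the latter case, more precisely,*

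   $$i\ge 5,\qquad i\equiv 1,\quad j\equiv 0 \pmod 4,\qquad i-1\le j\le 2i-2 .$$

4. *In (KM), if L is non-split, the complex constructed below is an invariant of the oriented based link. It is unique up to chain isomorphisms which, together with their inverses, do not decrease h or q and do not increase δ.*

When a, b ≥ 1, which is the case treated in [LZ], the isomorphism in (1) preserves the bigrading of the Khovanov page, whichever diagram defines the Floer spectral sequence. For the other φ we bigrade that page through this isomorphism. In (OS) this is the usual bigrading for the diagram of Section 3.

A later page need not inherit a δ-grading, but Theorem A always gives it a δ-filtration. Let F_cE_r consist of the classes represented in (Kh(L), ∂) by elements supported in δ ≤ c. On the Khovanov page this is the filtration by δ. Theorem A(2) gives

$$d_r(F_cE_r)\subset F_{c-1}E_r\qquad\text{for every link and every } r\ge a+1. \tag{$*$}$$

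This is the Lobb–Zentner conjecture in filtered form. By Theorem A(4), the filtered pages and the resulting δ-filtration on I^♮ are knot invariants.

For the grading itself we obtain the following.

**Theorem B.** *Let L be any link, in either setting.*

1. *The first nonzero higher differential strictly lowers δ. More generally, if all higher differentials before d_r are homogeneous of δ-degree −1, then E_r is bigraded and d_r strictly lowers δ.*
2. *Every class in δ-grading δ_min is a permanent cycle. No class that becomes a boundary has a component in δ-grading δ_max.*
3. *Suppose L has width at most three, or at most two in (KM) with char 𝔽 = 2. Then all pages are bigraded and every higher differential has bidegree (i, 2i−2) for some i. In (KM), the spectral sequences for different φ agree up to renumbering of pages.*

Part (3) proves both conjectures as originally stated for width at most three. This covers all knots of Turaev genus at most two [CKS]. In particular it covers all Montesinos knots [AK], and so pretzel knots with any number of strands.

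**Corollary C.** *Over ℚ, for every φ, the unique higher Kronheimer–Mrowka differential of T(4,5) goes from (h,q) = (4,18) to (9,26). The surviving generators have bidegrees*

$$(0,12),\ (2,16),\ (3,18),\ (5,22),\ (6,20),\ (7,24),\ (8,24).$$

**What is not proved.** Outside the range of Theorem B(3), I do not exclude differentials that lower δ by more than one. After such a differential, F_cE_r might differ from the filtration that E_r inherits as a subquotient of Kh(L). Statement (∗) concerns F_cE_r only. Baldwin's conjecture is not settled here for width four or more.

**Method.** Greene's observation uses the fact that an almost alternating link is a mapping cone on two alternating links. We show that every link is a cube of *connected* alternating diagrams, and that the filtration of this cube is the δ-filtration. Parity in the instanton case comes from the flip symmetry of singular connections [KM0, DS].

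## 2. Preliminaries

### 2.1. The Khovanov complex

For a based diagram D, the reduced complex is C(D) = ⊕_v C_v, summed over the vertices of the cube of resolutions. Here C_v = ⟨v₊, v₋⟩^{⊗k}, where k is the number of unmarked circles. Let Q be the number of factors v₊ minus the number of factors v₋. Then

$$h=|v|-n_-,\qquad q=Q+|v|+n_+-2n_-,\qquad \delta=\bar\delta+\tfrac12n_+,$$

where $\bar\delta=\tfrac12(Q-|v|)$.

The differential d_Kh has bidegree (1,0), and each of its edge maps is nonzero. A linear map is *triangular* if it sends each C_u into ⊕_{v≥u} C_v.

### 2.2. The perturbation lemma

Let (C, d₀) be a finite-dimensional complex with homology H. A *contraction* consists of chain maps α: H → C and β: C → H, and a map s: C → C, such that

$$\beta\alpha=1,\qquad 1-\alpha\beta=d_0s+sd_0,\qquad s\alpha=0,\quad \beta s=0,\quad s^2=0 .$$

Contractions exist over a field. They can be chosen homogeneous for any gradings in which d₀ is homogeneous.

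Suppose d = d₀ + ε is a differential and sε is nilpotent. The perturbation lemma [Cr] says that

$$d_H=\sum_{k\ge0}\beta\varepsilon(-s\varepsilon)^k\alpha \tag{1}$$

is a differential on H. It also says that

$$\alpha'=\sum_{k\ge 0}(-s\varepsilon)^k\alpha,\qquad \beta'=\sum_{k\ge0}\beta(-\varepsilon s)^k,\qquad s'=\sum_{k\ge0}(-s\varepsilon)^ks \tag{2}$$

form a contraction of (C,d) onto (H,d_H). We call this *cancelling d₀*.

### 2.3. Input from Floer theory

In both settings the Floer spectral sequence comes from a triangular differential d = d_Kh + d′ on C(D), and the following hold.

**(F1)** Every component of d′ has bidegree (i,j) with

* i ≥ 2, in (OS);
* i ≥ 1, j > 0 and j − i + 1 ∈ 4ℤ_{≥0}, in (KM).

**(F2)** Let N be a set of crossings, let w ∈ {0,1}^N, and let D_w be the corresponding partial resolution. The face ⊕_{v|N=w} C_v, with its induced differential, has homology I(D_w).

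**(F3)** dim I(K) ≥ det K for every knot K.

In (KM), (F1) is [KM2, Theorem 1.1] together with the dimension formula of [KM2, §2]. That formula gives j − i + 1 = 8κ, where κ ∈ ½ℤ_{≥0} is the action. As in [LZ], we use the reduced versions of the results of [KM2]; see the remark in its introduction. A face of the cube is the cube of the partial resolution, so (F2) is [KM1, Theorem 6.8]. Over ℚ, (F3) follows from [KM1, Proposition 1.4] and the Alexander polynomial bound of [KM3, Lim]. It follows over other fields by universal coefficients.

In (OS), take the link surgery complex of [OS] and cancel the internal differentials at its vertices. Then (F1) is the identification of the E₁ page in [OS]. Statement (F2) is [OS, Theorem 4.1] applied to a face, and (F3) is the Euler characteristic bound.

## 3. A cube of connected alternating diagrams

Let D be a connected diagram. Colour its regions in checkerboard fashion, with black to the left of the basepoint. Call a crossing *plain* if its 0-smoothing separates its two black quadrants. Otherwise call it a *dealternator*. A diagram with only plain crossings is alternating.

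The Tait graph has one vertex for each black region and one edge for each crossing. Label the edge + if the crossing is plain, and − otherwise. At a + edge, the 0-smoothing is deletion and the 1-smoothing is contraction. At a − edge these roles are exchanged. Deleting a non-bridge or contracting a non-loop keeps the diagram connected.

Write B(D) for the number of vertices of the Tait graph and τ(D) for its number of spanning trees. For an alternating diagram, τ is the determinant of the link.

The first lemma is Lee's thinness theorem [Lee], with the grading made explicit.

**Lemma 3.1.** *Let E be a connected diagram with only plain crossings. Then Kh(E) has dimension τ(E) and is supported in* $\bar\delta=-\tfrac12(B(E)-1)$.

*Proof.* Induct on the number of edges. If every edge is a loop or a bridge, then E represents the unknot. Its positive crossings are the B(E) − 1 bridges. Since the unknot has δ = 0, the claim follows.

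Otherwise, resolve an edge that is neither a loop nor a bridge. Both smoothings E₀ and E₁ are connected, with B(E₀) = B(E) and B(E₁) = B(E) − 1. Inside C(E), the grading $\bar\delta$ of C(E₁) is shifted by −½. So both terms of the mapping cone have homology in the stated grading. The connecting map lowers this grading and therefore vanishes. Finally, τ(E) = τ(E₀) + τ(E₁). ∎

**Lemma 3.2.** *For E as in Lemma 3.1, dim I(E) = τ(E).*

This is essentially known [OS, KM1]. We include a proof because we need links and arbitrary fields.

*Proof.* The spectral sequence gives dim I(E) ≤ τ(E). For the reverse inequality, induct on the number of components, starting from (F3).

If E has several components, choose a crossing between two of them. Its edge e is not a loop. Add a + edge e′ parallel and adjacent to e. The new diagram Ẽ has one component fewer. Its smoothings at e′ are E and a connected diagram E′ with only plain crossings. By induction and (F2),

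$$\tau(E)+\tau(E')=\tau(\tilde E)=\dim I(\tilde E)\le\dim I(E)+\dim I(E')\le \dim I(E)+\tau(E').\qquad ∎$$

Let N be the set of dealternators of D. Following [Ad], call D *dealternator connected* if D_w is connected for every w ∈ {0,1}^N.

Given a connected diagram D, define D⁺ by the following substitution. **Replace each − edge xy by a graph with two new vertices z and t, three + edges xz, zt, ty, and one − edge zy.** The triangle zty bounds a face.

**Lemma 3.3.** *The diagram D⁺ is obtained from D by Reidemeister moves near its dealternators, and D⁺ is dealternator connected.*

*Proof.* Apply the third Reidemeister move to the triangle zty. It becomes a star with centre o and edges oz (−), oy (−), ot (+). Remove the pendant edge ot by a first move. The vertex z now has valence two, and its edges have opposite signs. A second move contracts both of them. What remains is the − edge xy.

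The + edges of D⁺ form a connected spanning subgraph, because each old − edge has been replaced by a path of + edges through the new vertices. The − edges form a forest, because each has an endpoint z that meets no other − edge. So deleting some − edges and contracting the rest never deletes a bridge or contracts a loop. ∎

**Lemma 3.4.** *Let D be dealternator connected. There is a constant c such that, in the gradings of C(D), the Khovanov homology of the face w ∈ {0,1}^N is supported in*

$$\delta=c-|w|.$$

*Proof.* All the D_w are connected, so their regions on the sphere are discs. Changing one coordinate of w from 0 to 1 cuts a black disc in two. Hence B(D_w) = B(D_0) + |w|. By Lemma 3.1, the homology of the face lies in

$$\delta=-\tfrac12\big(B(D_0)+|w|-1\big)-\tfrac12|w|+\tfrac12n_+ .\qquad ∎$$

## 4. Proof of Theorem A(1) and A(2)

Choose a connected diagram of L and apply Lemma 3.3. Call the resulting diagram D, and let N be its set of dealternators. Let d be any triangular differential on C(D) satisfying (F1) and (F2).

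Define the *excess* of a map of bidegree (i,j) to be (i−1, j). Let Γ be the additive semigroup generated by the excesses of the components of d′. By (F1), every element of Γ is lexicographically positive, and φ ≥ 0 on Γ.

All homotopies s in this section have bidegree (−1,0). The excess of a term in (1) is therefore the sum of the excesses of its factors ε.

**Step 1: the plain crossings.** Let d₀ be the part of d_Kh that changes plain crossings. Its homology is

$$M=\bigoplus_{w\in\{0,1\}^N}M_w,\qquad M_w\cong Kh(D_w).$$

Choose a bihomogeneous contraction that preserves w, and put ε = d − d₀. Each component of sε either increases the bidegree lexicographically, or preserves the bidegree and increases |w|. So sε is nilpotent, and cancelling d₀ gives a differential d_M on M.

No factor in (1) or (2) decreases w. Hence the diagonal block of d_M on M_w is exactly the result of cancelling d₀ in the face w alone. By (F2), its homology is I(D_w). By Lemmas 3.1 and 3.2,

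$$\dim I(D_w)=\tau(D_w)=\dim M_w .$$

The diagonal block is therefore zero, and d_M strictly increases |w|. By Lemma 3.4, **d_M strictly lowers δ**.

**Step 2: the dealternators.** Write d_M = d₁ + ε₁, where d₁ has bidegree (1,0) and the components of ε₁ have excess in Γ. The terms of (1) with excess zero are those that involve only d_Kh. So d₁ is the result of applying Step 1 to d_Kh, and H(M, d₁) = Kh(L).

Cancel d₁ using a bihomogeneous contraction. This is allowed because sε₁ increases the bidegree lexicographically. Let ∂ be the resulting differential on Kh(L).

The k-th term of (1) has k+1 factors ε₁, each lowering δ by at least one. It has k factors s, each raising δ by exactly one. So ∂ strictly lowers δ, which proves A(2). The same count shows that the chain maps (2) between M and Kh(L) do not increase δ.

**Step 3: the spectral sequences.** The chain maps of both contractions have bidegrees in Γ ∪ {0}, so they are φ-filtered. The homotopies lower φ by at most a. The chain maps therefore induce inverse isomorphisms on E_r for r ≥ a+1.

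It remains to check that (Kh(L), ∂) has E_{a+1} = Kh(L). Every component of ∂ has excess in Γ. In (OS) this gives i ≥ 2. In (KM) it gives j > 0, and then j ≤ 2i − 2 forces i ≥ 2. In either case ∂ raises φ by more than a. This proves A(1). ∎

If a, b ≥ 1, only the bidegree (0,0) parts of these chain maps act on the Khovanov page. The same is true of the invariance maps of [KM2, Theorem 1.2]. This justifies the remark after Theorem A.

## 5. Parity: proof of Theorem A(3)

It suffices to arrange the required congruences for d. They are linear conditions on the excess, so they hold on Γ and pass to ∂.

### 5.1. The Heegaard Floer case

The following is the analogue of Bloom's mod 2 grading in monopole homology [Bl].

**Lemma 5.1.** *In (OS), d can be chosen so that all its components have odd δ-degree.*

*Proof.* Orient the tori of the Heegaard multi-diagram. Intersection signs then define mod 2 gradings gr, for which the polygon map with k inputs has degree k mod 2.

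Each edge u → v of the cube carries a distinguished generator Θ_{uv}. A path of n edges contributes the polygon map with inputs x, Θ₁, …, Θ_n. As a function of x, this has degree n + 1 + Σ gr(Θ_l).

The homology at a vertex v is that of a connected sum of copies of S¹×S². On it, gr is the parity of the number of factors v₋, up to a constant. So gr ≡ δ − δ₀ + c_v, where δ₀ is a fixed value of δ and c_v ∈ ℤ/2.

The edge maps on homology are nonzero and have δ-degree −1. Hence gr(Θ_{uv}) ≡ 1 + c_v − c_u. In the grading gr − c_v, a path of n ≥ 0 edges therefore has degree (n+1) + n, which is odd. Now cancel the internal differentials using contractions homogeneous for this grading. ∎

### 5.2. The instanton case

Let 𝒜 be the algebra of triangular maps of C(D) all of whose bidegrees (i,j) satisfy j − i ∈ 4ℤ_{≥0}. Taking the bidegree (0,0) part is an algebra homomorphism f ↦ f₀ with nilpotent kernel.

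Fix a value q₀ taken by q, and put σ = (−1)^{(q−q₀)/2}.

**Proposition 5.2.** *In (KM), there is a chain map Φ ∈ 𝒜 of (C(D), d) with Φ₀ = σ.*

*Proof.* We first recall the parts of [KM1, KM2] that we use.

Let K_v^♮ be the resolution at v together with a small meridional circle at the basepoint. An arc ω joins this circle to the marked component. Let ℬ_v be the space of singular connections modulo the determinant-one gauge group.

The flat connections in ℬ_v form a manifold R_v = (S²)^k. Explicitly, we conjugate so that meridians of the marked component and of the small circle go to the quaternions **i** and **j**. The meridians of the k unmarked circles then go to arbitrary unit imaginary quaternions x₁, …, x_k. A small perturbation restricting to a perfect Morse function on R_v identifies

$$C_v=H_*(R_v)=H_*(S^2)^{\otimes k},\qquad v_+=[S^2],\quad v_-=[\mathrm{pt}].$$

The differential depends on auxiliary data 𝐚: metrics, perturbations, basepoints in the ℬ_v, and orientation choices. For two such choices, the isotopy construction of [KM2] gives a triangular chain map T between the two complexes.

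The component of T from u to v counts instantons over a family of dimension |v| − |u|. The dimension formula gives j − i = 8κ, so T ∈ 𝒜. The diagonal components of T are ordinary continuation maps. By [KM2, §2], their bidegree (0,0) parts are ± the identity of H_*(R_v).

*Step 1: the flip.* Let χ be the flat real line bundle on the complement of K_v^♮ with holonomy −1 around every meridian. It is defined by mod 2 linking number, so it extends over the complement of every cobordism in the cube. Let ι be the operation of tensoring with χ, acting on ℬ_v and on connections over the cobordisms.

This operation does not change the adjoint orbifold connection. It therefore preserves the anti-self-duality equation, the action and the deformation operator. It takes holonomy perturbations to holonomy perturbations. Thus ι identifies the moduli spaces for 𝐚 with those for the transported data ι𝐚.

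*Step 2: signs.* Each homotopy class z of connections with given limits has a two-element set Λ_z of orientations of its determinant line. The flip induces bijections Λ_z → Λ_{ιz} compatible with gluing.

The sign conventions of [KM1, §3] also identify the sets Λ_z for different z with the same limits, compatibly with gluing. Such classes differ by loops glued at the ends. So these identifications amount to elements o(z) ∈ Λ_z, for loops z in ℬ_v, with o(zz′) = o(z)o(z′). We must show that ιo(z) = o(ιz).

There is a second multiplicative choice, the complex orientation o_ℂ (compare [Do]). Choose a nowhere-zero vector field on S³ that is tangent to K_v^♮ and rotationally invariant near it. This gives a translation-invariant almost complex structure on the orbifold S¹×S³. The deformation operator of a loop then has complex-linear symbol, so it deforms linearly to a complex-linear operator.

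Let o_ℂ(z) be the resulting orientation, normalised to be the tautological one for a constant loop. It is multiplicative by excision. It depends only on the adjoint connection, so ιo_ℂ(z) = o_ℂ(ιz).

The ratio ψ = o/o_ℂ is a homomorphism π₁(ℬ_v) → {±1}. It remains to show that ψ is ι-invariant.

The group π₁(ℬ_v) is generated by the loop ν that adds an instanton and the loops m_C that add a monopole on a component C of K_v^♮. To see this, restrict gauge transformations to the link. The m_C generate the homotopy classes of restrictions, and a gauge transformation that is trivial near the link is classified by its degree.

We use two relations from [KM1, §2.3]. A monopole and an anti-monopole on the same component make an instanton. On a component where the eigenline double cover Δ is nontrivial, two monopoles make an instanton.

The small circle contains exactly one endpoint of ω, so Δ is nontrivial on it. Hence ν is a square and ψ(ν) = 1. The flip fixes ν, and it sends m_C to a monopole or anti-monopole on C, that is, to m_C or νm_C^{-1}. Therefore ψ∘ι = ψ.

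It follows that ι is an isomorphism from the complex for 𝐚 to the complex for ι𝐚, signs included.

*Step 3: the leading term.* On R_v, the flip sends (**i**, **j**, x₁, …, x_k) to (−**i**, −**j**, −x₁, …, −x_k). Conjugating by **k** restores the first two entries. The resulting action on each sphere is

$$x\mapsto-\mathbf k\,x\,\mathbf k^{-1},$$

which is a reflection. On homology it sends v₊ to −v₊ and fixes v₋.

The Floer orientation line of a generator is its Morse orientation line tensored with a local system on R_v. Since R_v is connected and simply connected, this local system is trivial and ι acts on it by one overall sign. So ι acts on C_v as ±σ.

Let Φ = T∘ι, where T goes from ι𝐚 to 𝐚. Then Φ is a chain map in 𝒜, and Φ₀ = η_vσ on C_v for some signs η_v. Both Φ₀ and σ commute with d_Kh, and every edge map is nonzero. So all the η_v are equal. Replace Φ by −Φ if necessary. ∎

**Corollary 5.3.** *If char 𝔽 ≠ 2, there is g ∈ 𝒜 with g₀ = 1 such that every component of g⁻¹dg has q-degree divisible by 4.*

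*Proof.* The map Φ² − 1 is nilpotent. Let π_± be the projections onto the generalised ±1-eigenspaces of Φ. They are polynomials in Φ, so they lie in 𝒜 and commute with d. Their leading parts are p_± = (1 ± σ)/2.

Put g = π₊p₊ + π₋p₋. Then g₀ = 1, so g is invertible in 𝒜. Also π_±g = gp_±. Hence g⁻¹dg commutes with p_±, and therefore with σ. ∎

The maps g and g⁻¹ are triangular and filtered for h and q. So g⁻¹dg still satisfies (F1) and (F2), and it defines the same spectral sequences. Use it in Section 4.

Every bidegree (i,j) of ∂ now satisfies j ≡ 0 mod 4, j − i + 1 ∈ 4ℤ_{≥0}, i ≥ 2 and j ≤ 2i − 2. These are the conditions in A(3), and they make j/2 − i odd. Together with Lemma 5.1, this proves A(3). ∎

## 6. Invariance: proof of Theorem A(4)

Kronheimer and Mrowka associate a homotopy equivalence of cube complexes to each Reidemeister move and each change of auxiliary data [KM2, Theorem 1.2]. The equivalences do not decrease h or q, and the homotopies have order at least (−1,0). Their bidegree (0,0) parts are therefore homotopy equivalences of Khovanov complexes.

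These equivalences are composites of isotopy maps and maps that add or drop crossings involved in the move. Each is a sum of instanton counts over cobordisms that are monotone in the coordinates of all the other crossings; see [KM2], or the account in [ISST, §3]. Thus they are triangular in those coordinates. Composing with the maps g^{±1} of Corollary 5.3 preserves all these properties.

For a dealternator connected diagram D, write M(D) and X(D) for the complexes produced by Steps 1 and 2 of Section 4.

**Lemma 6.1.** *Let D and D′ be dealternator connected. Suppose D′ is obtained from D by a possibly empty sequence of Reidemeister moves avoiding the basepoint and the set N of dealternators of D. Then X(D) and X(D′) are isomorphic in the sense of A(4), for any auxiliary choices.*

*Proof.* The set N is contained in the set N′ of dealternators of D′. In M(D′), cancel the part of d₁ that preserves the N-coordinates. This gives a complex

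$$M''=\bigoplus_{w\in\{0,1\}^N}Kh(D'_w).$$

The chain maps between M(D′) and M″ do not decrease w. By the count in Step 2 of Section 4, they do not increase δ.

By Reidemeister invariance of Khovanov homology, the summand of M″ indexed by w lies in δ = c − |w|, with the same constant c as for M(D). The composite

$$M(D)\to C(D)\to C(D')\to M(D')\to M''$$

does not decrease w. Hence it does not increase δ.

Precompose it with X(D) → M(D), and postcompose it with M″ → M(D′) → X(D′). We obtain a chain map X(D) → X(D′) that does not decrease h or q and does not increase δ.

Its bidegree (0,0) part is an isomorphism of Khovanov homologies, so the map is bijective. Corresponding filtration levels have equal dimensions, so its inverse is also filtered. ∎

Call it an *insertion* to replace a crossingless tangle in a disc by another diagram of the same tangle. The first two Reidemeister moves are insertions or their inverses. The third move is the insertion of a trivial three-strand braid with six crossings, followed by three second moves that remove crossings. This device also appears in [Ba].

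Hence any two diagrams of a based link are related by insertions and their inverses, away from the basepoint. If the link is non-split, all the intermediate diagrams are connected.

If E′ is obtained from E by an insertion, then (E′)⁺ is obtained from E⁺ by Reidemeister moves inside the same disc. These moves avoid the dealternators of E⁺. Lemma 6.1 gives X(E⁺) ≅ X((E′)⁺), which proves A(4). ∎

## 7. Proofs of Theorem B and Corollary C

**Proof of B(1).** We show inductively that the spectral sequence from E_r on is computed by a differential ∂_r on the bigraded space E_r. This differential will strictly lower δ and raise φ by at least r. At r = a+1 we take ∂_r = ∂.

Given ∂_r, the differential d_r is its part of φ-degree r. So d_r strictly lowers δ.

Suppose d_r is homogeneous of δ-degree −1, which includes the case d_r = 0. Since φ and δ are linearly independent, d_r is bihomogeneous. Cancel it using a homotopy s of φ-degree −r and δ-degree +1. By (1), the resulting differential ∂_{r+1} raises φ by at least r+1 and strictly lowers δ. The maps (2) identify the spectral sequences from E_{r+1} on. This completes the induction. ∎

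**Proof of B(2).** The differential ∂ vanishes in δ-grading δ_min, and its image has no component in δ-grading δ_max. A φ-homogeneous class that becomes a boundary is the leading part of an element of this image. ∎

**Proof of B(3).** By A(2), A(3) and the width hypothesis, ∂ is homogeneous of δ-degree −1. In the induction for B(1), formula (1) shows that every ∂_r is then homogeneous of δ-degree −1 as well. So all pages are bigraded, and a differential of h-degree i has q-degree 2i − 2.

Finally, φ = (a+2b)h + 2bδ. In each δ-grading, the φ-filtration is therefore the h-filtration renumbered. The differential of h-degree i appears on page (a+2b)i − 2b. ∎

**Proof of Corollary C.** The nine generators of Kh(T(4,5); ℚ) have bidegrees

$$(0,12),\ (2,16),\ (3,18),\ (4,18),\ (5,22),\ (6,20),\ (7,24),\ (8,24),\ (9,26).$$

Our q is one more than that of [LZ]. The δ-gradings are 4, 5 and 6, so the width is three.

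By [LZ, §4.1], for a, b ≥ 1 the unique higher differential has target (9,26) and source either (2,16) or (4,18). These two possibilities have bidegrees (7,10) and (5,8). Theorem B(3) excludes the first, and shows that the answer is the same for every φ. ∎
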